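\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\DeclareMathOperator{\twr}{twr}
\newcommand{\Pm}{P_{\mathrm{monotone}}}
\newcommand{\Pv}{P_{\mathrm{valley}}}
\newcommand{\Pp}{P_{\mathrm{peak}}}

\title[Off-diagonal Ramsey numbers of $(k+2)$-cliques]
{On the off-diagonal Ramsey conjecture of Erd\H{o}s and Hajnal for cliques on $k+2$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Ramsey number} $r_k(s,n)$ is the least $N$ such that every red--blue coloring of the $k$-subsets of an $N$-set contains a red clique on $s$ vertices or a blue clique on $n$ vertices. In 1972, Erd\H{o}s and Hajnal conjectured that for fixed $s>k\ge 4$ this number is at least a tower of height $k-1$ with a linear function of $n$ on top. This was verified for $s\ge k+3$ by Mubayi and Suk and by Conlon, Fox, and Sudakov. We prove the conjecture for $s=k+2$ and every $k\ge 4$. In particular, $r_4(6,n)\ge 2^{2^{cn}}$, which improves the bound $2^{2^{cn^{1/5}}}$ of Mubayi and Suk. The case $s=k+1$ remains open.
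\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a set $V$, let $V^{(k)}$ be the family of its $k$-element subsets. Given a red--blue coloring of $V^{(k)}$, we call $X\subseteq V$ a \emph{red clique} if all members of $X^{(k)}$ are red, and we define \emph{blue cliques} in the same way. The \emph{Ramsey number} $r_k(s,n)$ is the least $N$ such that every red--blue coloring of $[N]^{(k)}$ has a red clique of size $s$ or a blue clique of size $n$. Its growth is measured by the \emph{tower functions}
\[
\twr_1(x):=x\qquad\text{and}\qquad \twr_{i+1}(x):=2^{\twr_i(x)}.
\]

We are concerned with the off-diagonal regime, where $k$ and $s$ are fixed and $n$ tends to infinity. For graphs, $r_2(s,n)$ is polynomial in $n$. For triples and $s\ge4$, Erd\H{o}s and Hajnal~\cite{EH72} gave an exponential lower bound, and Conlon, Fox, and Sudakov~\cite{CFS10} proved that
\[
2^{\Omega(n\log n)}\le r_3(s,n)\le 2^{O(n^{s-2}\log n)}.
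\]
Combined with a recursion of Erd\H{o}s and Rado~\cite{ER52}, the upper bound gives
\begin{equation}\label{eq:upper}
r_k(s,n)\le \twr_{k-1}\bigl(O(n^{s-k+1}\log n)\bigr)
\end{equation}
for all $s>k\ge 3$. Erd\H{o}s and Hajnal predicted that their exponential lower bound likewise gains one exponential with every further uniformity.

\begin{conj}[Erd\H{o}s and Hajnal~\cite{EH72}]\label{conj:EH}
For all fixed $s>k\ge 4$ we have $r_k(s,n)\ge \twr_{k-1}(\Omega(n))$.
\end{conj}

The standard tool for such bounds is the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR65,GRS90}). It enlarges the red cliques, so the conjecture becomes harder as $s$ approaches $k$. The main difficulty lies in the step from triples to quadruples, where the construction turns a lower bound for $r_3(4,n)$ into one for $r_4(7,2n-1)$. Mubayi and Suk~\cite{MS17} and, independently, Conlon, Fox, and Sudakov (see~\cite{MS17}) proved Conjecture~\ref{conj:EH} for $s\ge k+3$.

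For the two remaining values of $s$, even the height of the tower took longer to determine. Mubayi and Suk~\cite{MS18} showed that
\begin{equation}\label{eq:MS}
r_k(k+2,n)\ge \twr_{k-1}\bigl(\Omega(n^{1/5})\bigr).
\end{equation}
Recently, Du, Hu, Liu, and Wang~\cite{DHLW26} obtained the correct height for $s=k+1$, with $n^{1/7}$ on top, and Fan, Li, Lin, and Ning~\cite{FLLN26} raised this to $n^{1/5}$. The survey~\cite{MS20} gives more background, and \cite{BHLW26,MP26} contain recent progress on related problems from~\cite{EH72}.

Here we prove Conjecture~\ref{conj:EH} for $s=k+2$, with a constant that does not depend on the uniformity.

\begin{theorem}\label{thm:main}
For all integers $k\ge 4$ and $n\ge 100k^2$,
\[
r_k(k+2,n)>\twr_{k-1}(n/1000).
\]
\end{theorem}

This replaces $n^{1/5}$ by $n$ in~\eqref{eq:MS}, and by~\eqref{eq:upper} the height of the tower is best possible. We have not optimized the constants. Our method does not settle the case $s=k+1$, which we discuss in Section~\ref{sec:conclusion}.

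As in~\cite{MS18} and~\cite{DHLW26}, we step up to quadruples directly from a random coloring of pairs, and we let this coloring govern the non-monotone quadruples too. The new ingredient is the coloring rule. Under this rule, the sequence associated with a blue clique has at most one local maximum (Lemma~\ref{lem:onepeak}), so only a constant factor is lost in passing to a monotone subsequence.

\section{Palettes and stepping up}\label{sec:palettes}

This section describes the coloring of quadruples and states our main technical result. We begin with the framework of Erd\H{o}s and Hajnal.

For $m\in\mathbb N$, let $V_m:=\{0,1\}^m$. For distinct $u,v\in V_m$, let $\delta(u,v)\in[m]$ be the largest coordinate in which $u$ and $v$ differ, and write $u<v$ if $u$ has the entry $0$ in this coordinate. This is a linear order on $V_m$.

\begin{dfn}
The \emph{sequence} of a set $X=\{v_1<\dots<v_p\}\subseteq V_m$ is $(\delta_1,\dots,\delta_{p-1})$, where $\delta_i:=\delta(v_i,v_{i+1})$. We call $X$ \emph{monotone} if its sequence is strictly increasing or strictly decreasing. A position $i$ with $2\le i\le p-2$ is a \emph{local maximum} if $\delta_{i-1}<\delta_i>\delta_{i+1}$, and a \emph{local minimum} if $\delta_{i-1}>\delta_i<\delta_{i+1}$.
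\end{dfn}

The following properties are standard.

\begin{fact}\label{fact:basic}
Let $X=\{v_1<\dots<v_p\}\subseteq V_m$ have the sequence $(\delta_1,\dots,\delta_{p-1})$.
\begin{enumerate}
\item[(i)] For $i<j$ we have $\delta(v_i,v_j)=\max\{\delta_i,\dots,\delta_{j-1}\}$, and this maximum is attained at exactly one position.
\item[(ii)] If $X$ is monotone, then so are its subsets, and every non-empty subsequence of $(\delta_1,\dots,\delta_{p-1})$ is the sequence of a subset of $X$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $d$ be the largest coordinate in which $v_i,\dots,v_j$ do not all agree. Along this list, the entry in coordinate $d$ changes exactly once, from $0$ to $1$. This gives~(i).

If the sequence of $X$ is decreasing, then by~(i) the subset $\{v_{i_1}<\dots<v_{i_q}\}$ has the sequence $(\delta_{i_1},\dots,\delta_{i_{q-1}})$. If it is increasing, then this subset has the sequence $(\delta_{i_2-1},\dots,\delta_{i_q-1})$. In both cases~(ii) follows.
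\end{proof}

By~(i), consecutive terms of a sequence are distinct. Hence local maxima and local minima alternate, and a quadruple with sequence $(x,y,z)$ has exactly one of three \emph{shapes}: it is \emph{monotone}, or a \emph{valley} ($x>y<z$), or a \emph{peak} ($x<y>z$).

Now let $G$ be a graph on $[m]$, identified with its edge set. For $x,y\in[m]$, put $g(x,y):=1$ if $xy\in G$ and $g(x,y):=0$ otherwise. In particular, $g(x,x)=0$. The \emph{pattern} of a quadruple with sequence $(x,y,z)$ is
\[
\bigl(g(x,y),\,g(x,z),\,g(y,z)\bigr)\in\{0,1\}^3,
\]
and a \emph{palette} is a set of patterns. The idea of defining a hypergraph by the patterns of a random coloring of pairs goes back to~\cite{EH72}. We partition the eight patterns into three palettes, one for each shape:
\begin{gather*}
\Pm:=\{(0,1,0)\},\qquad \Pv:=\{(0,0,0)\},\\
\Pp:=\{0,1\}^3\setminus(\Pm\cup\Pv).
\end{gather*}

\begin{dfn}\label{dfn:coloring}
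In the coloring $\chi_G$ of $V_m^{(4)}$, a quadruple is red if its pattern lies in the palette of its shape, and blue otherwise. Explicitly, a quadruple with sequence $(x,y,z)$ is red if and only if one of the following holds.
\begin{enumerate}
\item[(M)] It is monotone, $xz\in G$, and $xy,yz\notin G$.
\item[(V)] It is a valley and $xy,xz,yz\notin G$.
\item[(P)] It is a peak and at least one of $xy$ and $yz$ is in $G$.
\end{enumerate}
\end{dfn}

Exchanging $0$ and $1$ in all coordinates reverses the order of $V_m$ and preserves $\delta$. It therefore reverses all sequences and all patterns. Each shape and each of the three palettes is invariant under reversal, so this map preserves $\chi_G$. This is the symmetry we appeal to below.

We say that $G$ is \emph{$t$-good} if every $t$-subset of $[m]$ contains elements $x<y<z$ with $xz\in G$ and $xy,yz\notin G$. Our main technical result reads as follows.

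\begin{theorem}\label{thm:technical}
If $G$ is a $t$-good graph on $[m]$, then $\chi_G$ has no red clique of size $6$ and no blue clique of size $4t$. In particular, $r_4(6,4t)>2^m$.
\end{theorem}

\subsection*{Organization}
The two halves of Theorem~\ref{thm:technical} are proved in Sections~\ref{sec:red} and~\ref{sec:blue}. Section~\ref{sec:higher} contains the stepping-up lemmata for uniformities $k\ge5$. In Section~\ref{sec:main} we find good graphs of exponential size and deduce Theorem~\ref{thm:main}.

\section{Red cliques}\label{sec:red}

Throughout this section, $G$ is an arbitrary graph on $[m]$ and colors refer to $\chi_G$. Rules (M) and (V) have a common consequence.

\begin{obs}\label{obs:nonpeak}
If a red quadruple with sequence $(x,y,z)$ is not a peak, then $xy,yz\notin G$.
\end{obs}

We first restrict the red cliques of size five.

\begin{lemma}\label{lem:five}
In the sequence of a red clique of size $5$, the largest term is neither the first nor the last.
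\end{lemma}

\begin{proof}
By symmetry, it suffices to rule out a red clique $\{v_1<\dots<v_5\}$ with sequence $(a,x,y,z)$ and $a>x,y,z$. By Fact~\ref{fact:basic}(i), the quadruples $v_1v_2v_3v_4$ and $v_1v_3v_4v_5$ have the sequences $(a,x,y)$ and $(a,y,z)$. Neither is a peak, so Observation~\ref{obs:nonpeak} yields
\[
ax,\ xy,\ ay,\ yz\notin G.
\]
As $ay\notin G$, the red quadruple $v_1v_2v_3v_4$ does not satisfy (M). It is therefore a valley, that is, $x<y$.

Next consider the red quadruple $v_2v_3v_4v_5$, whose sequence is $(x,y,z)$. It is not a valley, because $x<y$. It does not satisfy (P), because $xy,yz\notin G$. Thus it satisfies (M), which means that
\[
x<y<z\qquad\text{and}\qquad xz\in G.
\]
But then $v_1v_2v_3v_5$ has the sequence $(a,x,z)$. It is a valley with $xz\in G$ and hence blue, a contradiction.
\end{proof}

\begin{lemma}\label{lem:six}
There is no red clique of size $6$.
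\end{lemma}

\begin{proof}
Suppose that $\{v_1<\dots<v_6\}$ is a red clique with sequence $(\delta_1,\dots,\delta_5)$, and let $\delta_j$ be the largest term. If $j\le 2$, then $\{v_j,\dots,v_{j+4}\}$ contradicts Lemma~\ref{lem:five}. If $j\ge4$, then $\{v_{j-3},\dots,v_{j+1}\}$ does. So $j=3$.

Consequently, neither $v_1v_2v_3v_4$ nor $v_3v_4v_5v_6$ is a peak, and Observation~\ref{obs:nonpeak} gives $\delta_2\delta_3\notin G$ and $\delta_3\delta_4\notin G$. Hence the peak $v_2v_3v_4v_5$ violates (P) and is blue, a contradiction.
\end{proof}

\section{Blue cliques}\label{sec:blue}

The blue cliques are controlled by the interplay of (P) and (V). Blue peaks force non-edges in $G$, and two local maxima force enough non-edges to produce a red valley.

\begin{lemma}\label{lem:onepeak}
For every graph $G$ on $[m]$, the sequence of a blue clique of $\chi_G$ has at most one local maximum.
\end{lemma}

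\begin{proof}
Let $\{v_1<\dots<v_p\}$ be a blue clique with sequence $(\delta_1,\dots,\delta_{p-1})$. Suppose that $i<j$ are local maxima with no further local maximum between them. Then $j\ge i+2$, and the sequence $\delta_i,\dots,\delta_j$ first decreases and then increases. Its largest term is therefore $\delta_i$ or $\delta_j$, and by symmetry we may assume that it is $\delta_i$. Put
\[
a:=\delta_i,\qquad b:=\delta_j,\qquad c:=\delta_{j-1}.
\]
By Fact~\ref{fact:basic}(i) we have $a>b>c$ and $\delta(v_i,v_{j-1})=\delta(v_i,v_j)=a$. So the quadruples
\[
v_{i-1}v_iv_{j-1}v_j,\qquad v_{i-1}v_iv_jv_{j+1},\qquad v_{j-1}v_jv_{j+1}v_{j+2}
\]
have the sequences
\[
(\delta_{i-1},a,c),\qquad(\delta_{i-1},a,b),\qquad(c,b,\delta_{j+1}),
\]
respectively. All three are blue peaks, and (P) shows that $ac,ab,bc\notin G$. Now $v_iv_{j-1}v_jv_{j+1}$ is a valley with sequence $(a,c,b)$. It satisfies (V) and is red, a contradiction.
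\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Red cliques of size $6$ are excluded by Lemma~\ref{lem:six}. Suppose that $X$ is a blue clique of size $4t$. By Lemma~\ref{lem:onepeak}, its sequence has at most one local maximum, and therefore at most two local minima. Thus its $4t-1$ terms are covered by at most four monotone blocks of consecutive terms. One of these blocks has at least $t$ terms, and it is the sequence of a monotone subset $Y\subseteq X$.

Since $G$ is $t$-good, this block contains terms $x<y<z$ with $xz\in G$ and $xy,yz\notin G$. By Fact~\ref{fact:basic}(ii), some quadruple in $Y$ has the sequence $(x,y,z)$ or $(z,y,x)$. This quadruple is red by (M), a contradiction.
\end{proof}

\section{Higher uniformities}\label{sec:higher}

From uniformity four onwards, one can step up while adding only one vertex to the red cliques. Lemmata of this kind are due to Mubayi and Suk~\cite{MS17}. We prove two variants. The second changes the size of the blue cliques only additively, in the spirit of~\cite{CFS13}, and this keeps the constant in Theorem~\ref{thm:main} independent of $k$.

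Both proofs start in the same way. Let $k\ge5$ and $s,n\ge k$, put $m:=r_{k-1}(s,n)-1$, and fix a coloring $\psi$ of $[m]^{(k-1)}$ with no red clique of size $s$ and no blue clique of size $n$. We give each monotone $k$-subset of $V_m$ with sequence $(\delta_1,\dots,\delta_{k-1})$ the color $\psi(\{\delta_1,\dots,\delta_{k-1}\})$. By Fact~\ref{fact:basic}(ii), the terms of the sequence of a monotone clique form a clique of the same color under $\psi$. Hence, however the other $k$-sets are colored,
\begin{equation}\label{eq:monotone}
\begin{gathered}
\text{monotone red cliques have size at most $s$, and}\\
\text{monotone blue cliques have size at most $n$.}
\end{gathered}
\end{equation}
We also note that if $4\le q\le |X|$ and any $q$ consecutive elements of $X\subseteq V_m$ form a monotone set, then $X$ is monotone, since its sequence has no local maximum or minimum.

\begin{lemma}\label{lem:stepfive}
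For $s,n\ge5$ we have $r_5(s+1,3n)>2^{r_4(s,n)-1}$.
\end{lemma}

\begin{proof}
Let $k=5$. Color a non-monotone $5$-set red if its sequence satisfies
\begin{equation}\label{eq:zigzag}
\delta_1>\delta_2<\delta_3>\delta_4,
\end{equation}
and blue otherwise.

Consider a red clique $\{v_1<\dots<v_6\}$ with sequence $(\delta_1,\dots,\delta_5)$, and put $F:=\{v_1,\dots,v_5\}$ and $F':=\{v_2,\dots,v_6\}$. If $F$ satisfied~\eqref{eq:zigzag}, then the sequence of $F'$ would start with $\delta_2<\delta_3>\delta_4$, and $F'$ would be blue. So $F$ is monotone. Then $(\delta_2,\delta_3,\delta_4)$ is monotone, so $F'$ is not of the form~\eqref{eq:zigzag} and must be monotone too. It follows that every red clique of size at least $6$ is monotone. By~\eqref{eq:monotone}, there is no red clique of size $s+1$.

Now let $\{v_1<\dots<v_p\}$ be a blue clique with sequence $(\delta_1,\dots,\delta_{p-1})$. Suppose that some local minimum $i$ is followed by a local maximum, and let $j$ be the first local maximum after $i$. Then $\delta_i<\dots<\delta_j$, so $\{v_{i-1},v_i,v_{i+1},v_{j+1},v_{j+2}\}$ has the sequence $(\delta_{i-1},\delta_i,\delta_j,\delta_{j+1})$. This set is red by~\eqref{eq:zigzag}, which is impossible. As local maxima and minima alternate, there are at most two of them in total. So the sequence is covered by at most three monotone blocks, each with at most $n-1$ terms by~\eqref{eq:monotone}. Thus $p-1\le3(n-1)$, and $p<3n$.
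\end{proof}

\begin{lemma}\label{lem:stepsix}
For $k\ge6$ and $s,n\ge k$ we have $r_k(s+1,n+k)>2^{r_{k-1}(s,n)-1}$.
\end{lemma}

\begin{proof}
Color a non-monotone $k$-set red if its first four elements form a monotone set and its first five elements do not. Color all other non-monotone $k$-sets blue.

Consider a red clique $\{v_1<\dots<v_{k+1}\}$, and put $F:=\{v_1,\dots,v_k\}$ and $F':=\{v_2,\dots,v_{k+1}\}$. If $F$ were not monotone, then position $3$ of its sequence would be a local maximum or minimum. Then $\{v_2,\dots,v_5\}$ would not be monotone, and $F'$ would be blue. So $F$ is monotone. Since $k\ge6$, the first five elements of $F'$ lie in $F$ and form a monotone set. As $F'$ is red, it must be monotone as well. Hence every red clique of size at least $k+1$ is monotone, and by~\eqref{eq:monotone} there is no red clique of size $s+1$.

For the blue cliques we need a place to start.

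\begin{claim}\label{clm:seven}
Any seven elements of $V_m$ contain a monotone quadruple.
\end{claim}

\begin{proof}
Their sequence has six terms, so the largest term has at least three terms on one side. By symmetry, we may assume that there are five elements with sequence $(a,x,y,z)$ and $a>x,y,z$. They contain quadruples with the sequences $(a,x,y)$, $(a,y,z)$, and $(x,y,z)$. The first is monotone if $x>y$, the second if $y>z$, and the third otherwise.
\end{proof}

Suppose that $X$ is a blue clique of size $n+k$, and let $Y$ consist of its first $n+5$ elements. For any $w_1<\dots<w_5$ in $Y$,
\begin{equation}\label{eq:extend}
\text{if $\{w_1,\dots,w_4\}$ is monotone, then so is $\{w_1,\dots,w_5\}$.}
\end{equation}
Indeed, otherwise these five elements and the $k-5$ elements of $X\setminus Y$ would form a red $k$-set. By Claim~\ref{clm:seven}, the first seven elements of $Y$ contain a monotone quadruple. Let $W$ consist of this quadruple and the last $n-2$ elements of $Y$. Repeated use of~\eqref{eq:extend} shows that any five consecutive elements of $W$ form a monotone set. So $W$ is a monotone blue clique of size $n+2$, contrary to~\eqref{eq:monotone}.
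\end{proof}

\section{Proof of main theorem}\label{sec:main}

It remains to supply large good graphs. This is a routine first moment argument of the type used in~\cite{EH72,MS18}.

\begin{lemma}\label{lem:good}
For every $\ell\in\mathbb N$ there is a $48\ell$-good graph on $[2^\ell]$.
\end{lemma}

\begin{proof}
Put $q:=16\ell$ and $m:=2^\ell$, and let $G$ contain each pair of $[m]$ independently with probability $1/2$. A given triple $x<y<z$ satisfies $xz\in G$ and $xy,yz\notin G$ with probability $1/8$.

Let $T\subseteq[m]$ have size $3q$, and label its elements as $a_i,b_i,c_i$ with $i\in\mathbb Z/q\mathbb Z$. No two of the $q^2$ triples $\{a_i,b_j,c_{i+j}\}$ share a pair, so the corresponding events are independent. Hence $T$ contains no triple of the required form with probability at most $(7/8)^{q^2}$. The expected number of such sets $T$ is at most
\[
m^{3q}\Bigl(\frac78\Bigr)^{q^2}=\Bigl(8\cdot\Bigl(\frac78\Bigr)^{16}\Bigr)^{\ell q}<1,
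\]
because $(7/8)^{16}<0.12$. So some choice of $G$ is $3q$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that for all $k\ge4$ and $\ell\in\mathbb N$,
\begin{equation}\label{eq:allk}
r_k(k+2,\,576\ell+k^2)>\twr_{k-1}(\ell).
\end{equation}
Lemma~\ref{lem:good} and Theorem~\ref{thm:technical} give $r_4(6,192\ell)>2^{2^\ell}=\twr_3(\ell)$, and then Lemma~\ref{lem:stepfive} gives $r_5(7,576\ell)>\twr_4(\ell)$. This proves~\eqref{eq:allk} for $k\in\{4,5\}$.

Let $k\ge6$ and assume~\eqref{eq:allk} for $k-1$. Put $n':=576\ell+(k-1)^2$, so that $n'+k\le576\ell+k^2$. Lemma~\ref{lem:stepsix} with $s=k+1$ yields
\[
r_k(k+2,\,576\ell+k^2)>2^{r_{k-1}(k+1,\,n')-1}\ge2^{\twr_{k-2}(\ell)}=\twr_{k-1}(\ell),
\]
which completes the induction.

Finally, let $n\ge100k^2$ and put $\ell:=\lfloor(n-k^2)/576\rfloor$. We have $n-k^2\ge0.99n>2\cdot576$. Since $\lfloor x\rfloor\ge2x/3$ for $x\ge2$, it follows that $\ell\ge0.66n/576>n/1000$. As $576\ell+k^2\le n$, the theorem follows from~\eqref{eq:allk}.
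\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

By Theorem~\ref{thm:main}, Conjecture~\ref{conj:EH} holds for all $s\ge k+2$. Lemmata~\ref{lem:stepfive} and~\ref{lem:stepsix} also apply to cliques on $k+1$ vertices, so the whole conjecture is now equivalent to the single inequality
\[
r_4(5,n)\ge2^{2^{\Omega(n)}}.
\]
The coloring $\chi_G$ does not prove this. If $x<y<z$ satisfy $xz\in G$ and $xy,yz\notin G$, then every $5$-set with sequence $(x,z,y,x)$ is a red clique.

For $s\ge k+3$, stepping up from the lower bound in~\cite{CFS10} puts $\Omega(n\log n)$ on top of the tower. Theorem~\ref{thm:technical} cannot provide this logarithm. A $t$-good graph has neither a clique nor an independent set of size $t$, so it has fewer than $4^t$ vertices. We do not know whether
\[
\frac{\log\log r_4(6,n)}{n}
\]
is bounded. By Theorem~\ref{thm:main} and~\eqref{eq:upper}, it lies between $\Omega(1)$ and $O(n^2\log n)$.

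\end{document}
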